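# Ritz values of the Arnoldi method with a random starting vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** For large Hermitian matrices, the Ritz values of the Lanczos method are distributed according to a constrained equilibrium measure. This description fails for the Arnoldi method, already for unitary matrices. We prove that a very small amount of noise in the starting vector restores it. For any bounded $n\times n$ matrix with a polynomially conditioned eigenbasis, the $k$ Ritz values are distributed like $k$ Fekete points of the spectrum as soon as $k\gg\log^4 n$. Nothing is assumed on the location or spacing of the eigenvalues. We deduce the constrained equilibrium law for complex spectra, and we treat banded Toeplitz matrices with and without a random perturbation. The proof writes the Arnoldi matrix as a rank one perturbation of a well-conditioned matrix, and bounds the resulting Sylvester determinant from below by analytic continuation in the starting vector.

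## 1. Introduction

### 1.1. The Arnoldi method

Let $A\in M_n(\mathbb C)$ and $b\in\mathbb C^n$. Let the columns of $Q$ be an orthonormal basis of the Krylov space $\mathrm{span}(b,Ab,\dots,A^{k-1}b)$, assumed to have dimension $k$. In exact arithmetic, $k$ steps of the Arnoldi method return the eigenvalues $\theta_1,\dots,\theta_k$ of $H=Q^*AQ$, called the *Ritz values*. The polynomial
$$p_b(z)=\det(z-H)$$
minimizes $\|q(A)b\|$ among monic polynomials $q$ of degree $k$, see [TB, Lecture 34]. We ask how the Ritz values are distributed when $k$ and $n$ are large.

For Hermitian matrices, Kuijlaars [K1, K2] gave the answer using the constrained energy problem of Rakhmanov [R] and Dragnev and Saff [DS]. Helsen, Kuijlaars and Van Barel [HKV] treated the isometric variant of the method for unitary matrices, in which $H$ is modified so that its eigenvalues stay on the circle. Beckermann [B] extended the asymptotics of discrete extremal polynomials to complex sets.

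For a general complex spectrum, such asymptotics do not determine the zeros, because an extremal polynomial may be exponentially small in a region enclosed by eigenvalues. For example, let $A$ be the cyclic shift and $b=e_1$. The eigenvalues are equally spaced on the circle and $b$ gives them equal weights. Yet $p_b(z)=z^k$ for every $k<n$. Much wilder behavior is possible, see [ST, DTM]. To our knowledge, no general limit theorem for the Ritz values was available, even for normal matrices.

A similar instability occurs for banded Toeplitz matrices. Bordenave, Capitaine and Chapon [BCC] write such a matrix as a finite rank perturbation of a normal matrix, and use Sylvester's identity to isolate a small determinant. This determinant is exponentially small in an unstable region, where noise that is not itself exponentially small takes over. We apply this strategy to $H$.

### 1.2. Assumptions on the matrix and the starting vector

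Let $n\ge2$. We use the following assumptions.

- $(H_A)$ We have $\|A\|\le1$ and $A=V\Lambda V^{-1}$ with $\Lambda$ diagonal. We set $\kappa=\|V\|\|V^{-1}\|$.
- $(H_b)$ We have $b=b_0+\eta g$, where $b_0$ is deterministic, $\|b_0\|\le1$, $0<\eta\le1$, and $g$ is a standard complex Gaussian vector.

Normal matrices correspond to $\kappa=1$. A uniformly random starting direction corresponds to $b_0=0$ and $\eta=1$. Our bounds involve only
$$L=\log(n\kappa/\eta).$$

### 1.3. Ritz values and Fekete points

Let $1\le k\le\#\mathrm{sp}(A)$. A *Fekete set* is a $k$-point subset $X$ of the spectrum $\mathrm{sp}(A)$ that maximizes the product of its mutual distances. We fix one and put
$$\omega(z)=\prod_{x\in X}(z-x).$$
The following is our main result.

**Theorem 1.1.** *There is a numerical constant $C$ such that, under $(H_A)$ and $(H_b)$, with probability at least $1-Cn^{-5}$,*
$$\int_{|z|<2}\Big|\log|p_b(z)|-\log|\omega(z)|\Big|\,d^2z\le C\sqrt k\,L^2 .$$
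*On this event, every $C^2$ function $f$ with compact support in $\{|z|<2\}$ satisfies*
$$\Big|\frac1k\sum_{j=1}^kf(\theta_j)-\frac1k\sum_{x\in X}f(x)\Big|\le C\|\Delta f\|_\infty\frac{L^2}{\sqrt k}.$$

Thus, for $k\gg L^4$, the distribution of the Ritz values depends only on the spectrum. Every bounded matrix has polynomial $\kappa$ with high probability after a polynomially small complex Gaussian perturbation [BKMS]. In this smoothed sense, the theorem applies to all matrices.

Each restriction is needed in some form. The cyclic shift shows that $\eta=0$ must be excluded. For the same matrix with $b=g$ and $k=o(\log n)$, the Gram matrix of $b,\dots,A^kb$ is $n(I+O(n^{-1/3}))$ with high probability, so all Ritz values still tend to $0$. Theorem 1.3(ii) below shows that $\kappa$ must be controlled.

### 1.4. Convergence of the empirical distribution

For a compactly supported positive measure $\mu$, write
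$$U^\mu(z)=\int\log|z-x|\,d\mu(x),\qquad \Sigma(\mu)=\int U^\mu\,d\mu .$$
Consider matrices $A_n$ with eigenvalues $\lambda_1,\dots,\lambda_n$. We use the separation condition of [B].

- $(H_{\rm sep})$ The measures $\frac1n\sum_j\delta_{\lambda_j}$ converge weakly to some $\beta$, and $n^{-2}\sum_{i\ne j}\log|\lambda_i-\lambda_j|\to\Sigma(\beta)>-\infty$.

For $0<t<1$, the *constrained equilibrium measure* $\mu_t$ is the unique maximizer of $\Sigma$ on
$$\mathcal M_t=\{\mu:\ 0\le\mu\le\beta,\ \mu(\mathbb C)=t\}.$$

**Theorem 1.2.** *Assume $(H_A)$, $(H_b)$ and $(H_{\rm sep})$, with $L=o(n^{1/4})$ and $k/n\to t\in(0,1)$. Almost surely, the following hold.*

*(i) The measures $\frac1n\sum_{j=1}^k\delta_{\theta_j}$ converge weakly to $\mu_t$.*

*(ii) Suppose that $U^\beta$ is finite and continuous. Set $U=U^{\mu_t}$ and $F_t=\min_{\mathrm{supp}\,\mu_t}U$. For every $\varepsilon>0$, all but $o(n)$ of the eigenvalues $\lambda$ with $U(\lambda)\ge F_t+\varepsilon$ satisfy*
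$$\min_j|\theta_j-\lambda|\le e^{-n(U(\lambda)-F_t-\varepsilon)}.$$

For instance, let $\beta$ be rotationally invariant with no mass on circles. Then $\mu_t$ is its restriction to a set $\{|z|\ge r_t\}$ of mass $t$. Indeed, this restriction has a radially nondecreasing potential, and $\Sigma$ is concave on $\mathcal M_t$. For the circular law, the Ritz values fill the annulus $\sqrt{1-t}\le|z|\le1$.

### 1.5. Banded Toeplitz matrices

Let $a(\zeta)=\sum_{|j|\le d}a_j\zeta^j$ be nonconstant, and let $T_n=(a_{j-i})_{1\le i,j\le n}$. Let $\Gamma$ be the image of the unit circle by $a$, let $\mu_\Gamma$ be its equilibrium probability measure, and let $\beta$ be the image by $a$ of the uniform measure on the circle.

**Theorem 1.3.** *Let $b$ be a standard complex Gaussian vector.*

*(i) Let $A_n=T_n+n^{-\gamma}Y_n$ with $\gamma>0$. Here $Y_n$ is independent of $b$ and has i.i.d. centered complex Gaussian entries of variance $1/n$. If $k/n\to t\in(0,1)$, the conclusions of Theorem 1.2 hold in probability.*

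*(ii) Let $A_n=T_n$. If $k/\log n\to\infty$ and $k/\sqrt n\to0$, then $\frac1k\sum_j\delta_{\theta_j}\to\mu_\Gamma$ weakly in probability.*

In part (ii), $\kappa$ may be exponentially large or infinite. For $a(\zeta)=\zeta+\frac14\zeta^{-1}$, the eigenvalues are real and the Ritz values converge to an ellipse. This agrees with the numerical observation that the Arnoldi method sees pseudospectra [NRT, TT].

### 1.6. Overview of the proofs

**Step 1: reduction to rank one.** In the Lagrange basis of a Fekete set, $H$ is a diagonal matrix plus a matrix of rank one. This basis is polynomially conditioned. Sylvester's identity then bounds $|p_b/\omega|$ from above off the spectrum, and from below in the stable region $|z|\ge2$.

**Step 2: transport to the stable region.** Given $|z|<2$, we deform $b$ into $g_s(A)b$, where $g_s$ is rational of degree about $\sqrt k$. For small imaginary $s$, the law of $b$ barely changes. We continue the determinant defining $p_b(z)$ analytically to $s=1/2$, where it becomes a determinant of the same kind at the stable point $z+4$.

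**Step 3: propagation of the lower bound.** Repeated use of Step 1 controls the growth of this analytic function. A Cartan-type estimate carries its lower bound from $s=1/2$ back to most small imaginary $s$.

**Comparison with other methods.** The Hermitian theory rests on the extremal property of $p_b$ and on the reality of its zeros. Steps 2 and 3 replace the latter. In [BCC], the small determinant is expanded in the noise and a central limit theorem is applied. Here it depends on $b$ through a Krylov space of large dimension, and analytic continuation spares us from identifying a leading term. The convergence of Fekete sets in Section 5 follows [R, DS, B].

**Some perspectives.** We do not cover real starting vectors, since our deformation does not preserve $\mathbb R^n$. We expect that $k\gg L^4$ can be weakened to $k\gg L$. It would also be interesting to describe the isolated Ritz values in the holes of the spectrum, in the spirit of [BCC].

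**Organization of the paper.** Section 2 fixes notation. Sections 3 and 4 prove Theorem 1.1. Sections 5 and 6 prove Theorems 1.2 and 1.3. Section 7 is an appendix on analytic functions.

## 2. Notation and preliminaries

In Sections 2 to 4, $C$ and the constants in $O(\cdot)$ are numerical and may change from line to line. We normalize $\|V\|=1$ and write $\rho(z)=\mathrm{dist}(z,\mathrm{sp}(A))$. For $y\in\mathbb C^n$, set
$$K(y)=(y,Ay,\dots,A^{k-1}y),\qquad D(y)=\det K(y)^*K(y).$$
If $D(y)>0$, then
$$\det\big(K(y)^*(z-A)K(y)\big)=D(y)\,p_y(z).\tag{2.1}$$
The *spread* of $y$ is
$$\mathrm{spr}(y)=\frac{\max_j|c_j|}{\min_j|c_j|},\qquad c=V^{-1}y.$$

Each coordinate of $V^{-1}b$ is Gaussian, with mean of modulus at most $\kappa$ and variance in $[\eta^2,\kappa^2]$. Its modulus therefore lies in $[\eta n^{-6},2\kappa n^6]$ with probability at least $1-2n^{-12}$. Hence
$$\mathbb P(\mathcal G)\ge1-2n^{-11},\qquad\text{where }\ \mathcal G=\{\mathrm{spr}(b)\le2\kappa n^{12}/\eta\}.\tag{2.2}$$

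The Lagrange polynomials of $X$ are $\ell_x(\lambda)=\omega(\lambda)/((\lambda-x)\omega'(x))$. Replacing $x$ by $\lambda$ multiplies the product of the mutual distances in $X$ by $|\ell_x(\lambda)|$. By maximality,
$$|\ell_x(\lambda)|\le1\qquad(x\in X,\ \lambda\in\mathrm{sp}(A)).\tag{2.3}$$

## 3. Stable region

The estimates of this section are deterministic.

**Proposition 3.1.** *Let $y$ have finite spread and set $M=n\kappa\,\mathrm{spr}(y)$. Then $D(y)>0$, and for $z\notin\mathrm{sp}(A)$ with $|z|\le15$,*
$$|p_y(z)|\le\big(1+2M^2/\rho(z)\big)|\omega(z)|,\tag{3.1}$$
$$\Big|\log\frac{D((z-A)y)}{D(y)\,|\omega(z)|^2}\Big|\le C\log\Big(M+\frac M{\rho(z)}\Big).\tag{3.2}$$
*If moreover $|z|\ge2$, then*
$$|p_y(z)|\ge|\omega(z)|/(1+2M).\tag{3.3}$$

*Proof.* Let $W$ be the $n\times k$ matrix with columns $\ell_x(A)y$, $x\in X$. They span the Krylov space. We have $W=V\,\mathrm{diag}(c)\,\mathcal L$, where $\mathcal L=(\ell_x(\lambda_j))_{j,x}$. The matrix $\mathcal L$ contains $I_k$ as a submatrix, and its entries are bounded by $1$ by (2.3). Its singular values thus lie in $[1,n]$. It follows that $W$ has rank $k$ and condition number at most $M$.

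Since $(\lambda-x)\ell_x(\lambda)=\omega(\lambda)/\omega'(x)$, every column of $AW-W\mathrm{diag}(X)$ is a multiple of $\omega(A)y$. Write $W=QR$ with $Q^*Q=I_k$. We obtain
$$AQ=QN+E,\qquad N=R\,\mathrm{diag}(X)R^{-1},\qquad\mathrm{rank}\,E\le1 .$$
Moreover,
$$\det(z-N)=\omega(z),\quad \|N\|\le M,\quad \|E\|\le2M,\quad \|(z-N)^{-1}\|\le M/\rho(z).$$

Now $H=N+Q^*E$. Sylvester's identity in rank one gives
$$\frac{p_y(z)}{\omega(z)}=1-\mathrm{Tr}\big(Q^*E(z-N)^{-1}\big),$$
which proves (3.1). For $|z|\ge2$ we have $\|(z-H)^{-1}\|\le1$. Exchanging the roles of $H$ and $N$ then proves (3.3).

For (3.2), write $(z-A)Q=Z(z-N)$ with $Z=Q-E(z-N)^{-1}$. Then
$$\frac{D((z-A)y)}{D(y)}=\det\big(Q^*(z-A)^*(z-A)Q\big)=|\omega(z)|^2\det Z^*Z .$$
The matrix $Z$ is isometric on a subspace of codimension at most one. By the min-max principle, it has at most one singular value above $1$ and at most one below $1$. The largest is at most $1+2M^2/\rho(z)$. Since $Z=(z-A)Q(z-N)^{-1}$, the smallest is at least $\rho(z)/(\kappa(15+M))$. This gives (3.2). ∎

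## 4. Unstable region

### 4.1. A deformation of the starting vector

Fix $|z|<2$ and set
$$m=\lceil\sqrt k\,\rceil,\qquad h=4/m,\qquad\delta=n^{-10},\qquad x_j=z+(j-\tfrac12)h\quad(1\le j\le m).$$
For $s\in\mathbb C$, define
$$g_s(\lambda)=\prod_{j=1}^m\frac{x_j+sh-\lambda}{x_j-\lambda},\qquad\Pi(s)=\prod_{x\in X}g_s(x)=\prod_{j=1}^m\frac{\omega(x_j+sh)}{\omega(x_j)} .$$
The zeros of $g_{1/2}$ are $z+h,\dots,z+mh$, and those of $g_{-1/2}$ are $z,\dots,z+(m-1)h$. With $z'=z+4$, this gives the transport identities
$$(z-\lambda)g_{1/2}(\lambda)=(z'-\lambda)g_{-1/2}(\lambda),\qquad\omega(z)\Pi(\tfrac12)=\omega(z')\Pi(-\tfrac12).\tag{4.1}$$

We call $z$ *regular* if $\rho(z+jh/2)\ge\delta$ for $0\le j\le2m$. We call $s$ *admissible* if $|s|\le2$ and $\rho(x_j+sh)\ge\delta/2$ for all $j$.

If $z$ is regular, then $\pm\frac12$ and all $s$ with $|s|\le\delta/8$ are admissible. There is also a radius $r\in[1,2]$ such that the whole circle $|s|=r$ is admissible. Indeed, the excluded radii have measure at most $nm\delta/h<1$.

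**Lemma 4.1.** *Let $z$ be regular and $s$ admissible. On $\mathcal G$, we have $\mathrm{spr}(g_s(A)b)\le e^{CL}$ and*
$$D(g_s(A)b)=e^{O(mL)}D(b)\,|\Pi(s)|^2 .$$

*Proof.* We first check that, for $\lambda\in\mathrm{sp}(A)$,
$$\sum_{j=1}^m\bigg|\log\Big|\frac{x_j+sh-\lambda}{x_j-\lambda}\Big|\bigg|\le C\log n.\tag{4.2}$$
At most nine indices satisfy $|x_j-\lambda|\le4h$. For these, the numerator and denominator have modulus in $[\delta/2,15]$. Each other term is at most $4h/|x_j-\lambda|$. As the $x_j$ are spaced by $h$ on a line, these terms add up to $O(\log 2m)$. This proves (4.2).

Set $y_0=b$, and define successively
$$y_j'=(x_j-A)^{-1}y_{j-1},\qquad y_j=(x_j+sh-A)y_j' .$$
Then $y_m=g_s(A)b$. By (4.2) and regularity, all these vectors have spread at most $e^{CL}$. Applying (3.2) to $y_j'$ at the two points $x_j$ and $x_j+sh$, we find
$$\frac{D(y_j)}{D(y_{j-1})}=e^{O(L)}\Big|\frac{\omega(x_j+sh)}{\omega(x_j)}\Big|^2 .$$
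It remains to take the product over $j$. ∎

### 4.2. Lower bound on the Sylvester determinant

Let $\nu(z)$ be the number of pairs $(x,j)\in X\times\{1,\dots,m\}$ with $|x-x_j|\le2h$.

**Proposition 4.2.** *There is a numerical constant $C_0$ such that, for every regular $z$,*
$$\mathbb P\Big(|p_b(z)|<e^{-C_0(m+\nu(z))L^2}|\omega(z)|\Big)\le Cn^{-10}.$$

*Proof. Step 1: analytic continuation.* Fix $b$ such that $\mathcal G$ holds. The functions
$$F(s)=\det\Big(K(g_{-\bar s}(A)b)^*\,(z-A)\,K(g_s(A)b)\Big),\qquad G(s)=\Pi(s)\overline{\Pi(-\bar s)}$$
are polynomials in $s$. We estimate the rational function
$$f(s)=\frac{F(s)}{D(b)\,\omega(z)\,G(s)}$$
in three places.

On the circle $|s|=r$, both $s$ and $-\bar s$ are admissible. The Cauchy–Binet formula and the Cauchy–Schwarz inequality give
$$|F(s)|^2\le D(g_{-\bar s}(A)b)\;D((z-A)g_s(A)b).$$
By Lemma 4.1 and (3.2),
$$|f(s)|\le e^{CmL}\qquad(|s|=r).\tag{4.3}$$

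At $s=\frac12$, set $b'=g_{-1/2}(A)b$. By (4.1) and (2.1),
$$F(\tfrac12)=D(b')p_{b'}(z'),\qquad \omega(z)G(\tfrac12)=\omega(z')|\Pi(-\tfrac12)|^2 .$$
Since $2\le|z'|\le6$, Lemma 4.1 and (3.3) yield
$$|f(\tfrac12)|\ge e^{-CmL}.\tag{4.4}$$

Finally, let $s=\mathrm i\tau$ with $\tau$ real and $|\tau|\le\delta/8$, and set $b^\tau=g_{\mathrm i\tau}(A)b$. Here $-\bar s=s$. Thus (2.1) and Lemma 4.1 give
$$|f(\mathrm i\tau)|=e^{O(mL)}\,|p_{b^\tau}(z)/\omega(z)|.\tag{4.5}$$

*Step 2: propagation.* The zeros of $G$ are the points $(x-x_j)/h$ and their images under $s\mapsto-\bar s$. Let $s_1,\dots,s_J$ be those in $|s|<r$, counted with multiplicity. Then $J\le2\nu(z)$, and regularity gives $|s_l-\frac12|\ge\delta/4$. The function
$$\Phi(s)=f(s)\prod_{l=1}^J\frac{s-s_l}4$$
is holomorphic near the disc $|s|\le r$, and satisfies $|\Phi|\le|f|$ on it. Put $B=C(m+\nu(z))L$. By (4.3) and the maximum principle, $|\Phi|\le e^B$ on this disc. By (4.4), $|\Phi(\frac12)|\ge e^{-B}$.

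Let $\epsilon=e^{-30L}\le\delta/8$, and let $\mathcal B\subset\mathbb C^n$ be the set of starting vectors satisfying the inequality in the statement. We apply Lemma 7.1 with $\alpha=\epsilon^2$ and use (4.5). If $C_0$ is large enough, then on $\mathcal G$,
$$\mathrm{Leb}\{\tau\in[-\epsilon,\epsilon]:\ b^\tau\in\mathcal B\}\le\epsilon^2.\tag{4.6}$$

*Step 3: change of measure.* For $|\tau|\le\epsilon$, the deterministic matrix $S=g_{\mathrm i\tau}(A)$ satisfies
$$\|S-I\|\le\kappa(e^{4\epsilon/\delta}-1)\le8\eta n^{-20}.$$
Let $\sigma_1,\dots,\sigma_n$ be its singular values. The relative entropy of the law of $Sb$ with respect to that of $b$ is
$$\eta^{-2}\|(S-I)b_0\|^2+\sum_j(\sigma_j^2-1-\log\sigma_j^2)\le Cn^{-39}.$$
By Pinsker's inequality, $\mathbb P(b\in\mathcal B)\le\mathbb P(b^\tau\in\mathcal B)+Cn^{-19}$. We average over $\tau\in[-\epsilon,\epsilon]$. Fubini's theorem, (4.6) and (2.2) give
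$$\mathbb P(b\in\mathcal B)\le\epsilon/2+2n^{-11}+Cn^{-19}.\qquad∎$$

### 4.3. Proof of Theorem 1.1

Set $u=\log|p_b/\omega|$. All integrals are over $|z|<2$. We have
$$\log^+\frac1{\rho(z)}\le\log n+\sum_j\log^+\frac1{n|z-\lambda_j|}.$$
Hence (3.1) gives $\int u^+\le CL$ on $\mathcal G$.

Let $\mathcal Z$ be the set of points $z$ that are not regular, or at which the event of Proposition 4.2 occurs. The nonregular points have area at most $(2m+1)n\pi\delta^2$. The expected area of $\mathcal Z$ is thus at most $Cn^{-10}$. By Markov's inequality, its area is at most $n^{-5}$ with probability at least $1-Cn^{-5}$.

The zeros of $p_b$ and $\omega$ lie in the closed unit disc, so $\int u^2\le Ck^2$. On the preceding event, the Cauchy–Schwarz inequality gives $\int_{\mathcal Z}|u|\le C$.

Outside $\mathcal Z$, we have $u^-\le C_0(m+\nu(z))L^2$. Moreover,
$$\int\nu(z)\,d^2z\le mk\,\pi(2h)^2\le64\pi\sqrt k .$$
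This proves the first claim. The second follows from $\Delta\log|z|=2\pi\delta_0$. ∎

## 5. Limiting distribution

### 5.1. Proof of Theorem 1.2(i)

By Theorem 1.1 and the Borel–Cantelli lemma, it suffices to prove that $\frac1n\sum_{x\in X}\delta_x\to\mu_t$.

Write $\log|x|=\log\max(|x|,r)-\log^+(r/|x|)$. The first kernel is continuous, so $(H_{\rm sep})$ implies
$$\lim_{r\to0}\limsup_{n\to\infty}\frac1{n^2}\sum_{i\ne j}\log^+\frac r{|\lambda_i-\lambda_j|}=0.\tag{5.1}$$
This bound passes to subsets of the spectrum. Consequently, if $S_n\subset\mathrm{sp}(A_n)$ and $\frac1n\sum_{x\in S_n}\delta_x\to\mu$ along a subsequence, then along it
$$n^{-2}\sum_{x\ne y\in S_n}\log|x-y|\to\Sigma(\mu).$$

If $\#S_n=k$, every such limit belongs to $\mathcal M_t$. Conversely, every $\mu\in\mathcal M_t$ is the limit of a sequence of $k$-point subsets. To see this, partition the disc into small cells with $\beta$-null boundaries, choose $n\mu(E)+o(n)$ eigenvalues in each cell $E$, and refine the partition slowly.

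Every limit point of the Fekete measures therefore maximizes $\Sigma$ on $\mathcal M_t$. The maximizer is unique, because $\Sigma$ is strictly concave on compactly supported measures of given mass and finite energy [SaT, Lemma I.1.8]. ∎

### 5.2. Proof of Theorem 1.2(ii)

We work on the almost sure event where (i) holds and $\mathcal G$ holds for all large $n$. The function $U$ is continuous, since $U$ and $U^{\beta-\mu_t}$ are upper semicontinuous and their sum is continuous.

Choose $x\in X$, depending on $n$, converging to a minimizer of $U$ on $\mathrm{supp}\,\mu_t$. Truncating the logarithm shows that $|\omega'(x)|\le e^{n(F_t+o(1))}$. By (2.3), $|\omega|\le2|\omega'(x)|$ on the spectrum. Since $\|p_b(A)b\|\le\|\omega(A)b\|$, we get
$$\max_j|p_b(\lambda_j)|\le\sqrt n\,\kappa\,\mathrm{spr}(b)\max_j|\omega(\lambda_j)|\le e^{n(F_t+o(1))}.\tag{5.2}$$

By (i), if $r_n\to0$ slowly enough, then uniformly on the unit disc,
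$$\frac1n\sum_j\log\max(|z-\theta_j|,r_n)\ge U(z)-o(1).\tag{5.3}$$
By (5.1), there is a set $S$ of $n-o(n)$ eigenvalues such that, uniformly in $\lambda'\in S$,
$$\sum_{\lambda\ne\lambda'}\log^+\frac{2r_n}{|\lambda-\lambda'|}=o(n).$$

Assign each Ritz value to a nearest point of $S$. Let $\Theta_\lambda$ be the multiset of Ritz values that are assigned to $\lambda$ and lie within $r_n$ of it. If $\theta$ is assigned to $\lambda'$ and $\lambda\in S$, then $|\lambda-\lambda'|\le2|\theta-\lambda|$. Therefore
$$\sum_{\lambda\in S}\ \sum_{\theta\notin\Theta_\lambda}\log^+\frac{r_n}{|\theta-\lambda|}=o(n^2).$$
Comparing (5.2) with (5.3), we deduce that all but $o(n)$ eigenvalues satisfy
$$\sum_{\theta\in\Theta_\lambda}\log\frac{r_n}{|\theta-\lambda|}\ge n\big(U(\lambda)-F_t-o(1)\big).\tag{5.4}$$

After decreasing $\varepsilon$, we may assume that $\beta(U=F_t+\varepsilon)=0$. The closed set $E=\{U\ge F_t+\varepsilon\}$ then contains $n\beta(E)+o(n)$ eigenvalues. By (5.4), all but $o(n)$ of them have $\Theta_\lambda\ne\emptyset$. On the other hand, (i) gives
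$$\sum_{\lambda\in S\cap E}\#\Theta_\lambda\le n\mu_t(E)+o(n)\le n\beta(E)+o(n).$$
So $\#\Theta_\lambda=1$ for all but $o(n)$ of them, and (5.4) is then the required bound. ∎

## 6. Banded Toeplitz matrices

In this section, constants may depend on $a$ and $\gamma$.

### 6.1. Proof of Theorem 1.3(i)

We use two published results.

- The empirical eigenvalue distribution of $A_n$ converges to $\beta$ in probability [BPZ].
- If $\|B\|\le1$ and $0<\sigma<1$, the spectral projectors $P_j$ of $B+\sigma Y_n$ satisfy $\mathbb E\sum_{\lambda_j\in O}\|P_j\|^2\le n^2\,\mathrm{area}(O)/(\pi\sigma^2)$ for every open set $O$ [BKMS].

With unit eigenvectors, $\kappa^2\le n\sum_j\|P_j\|^2$. Hence $\|A_n\|\le C$ and $\kappa\le n^C$ with probability tending to one. We may rescale $A_n$, condition on it and pass to subsequences. It thus suffices to prove that, in probability,
$$Z_n:=n^{-2}\log|\mathrm{disc}(A_n)|\to\Sigma(\beta),\qquad\mathrm{disc}(A_n)=\prod_{i<j}(\lambda_i-\lambda_j)^2,$$
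and that $U^\beta$ is finite and continuous.

As in [BCC], we compare $T_n$ with the circulant matrix $C_n$ of symbol $a$. The latter is normal, with eigenvalues $\alpha_j=a(e^{2\pi\mathrm ij/n})$. The two matrices differ in at most $d(d+1)$ entries, by bounded amounts.

The discriminant is a polynomial of degree at most $2n$ in each matrix entry. If $\xi$ is a standard complex Gaussian variable and $v=n^{-\gamma-1/2}$, then uniformly in $u\in\mathbb C$,
$$\mathbb E\log|u+v\xi|=\log\max(|u|,v)+O(1).$$
Factoring the discriminant in one entry, we see that a bounded shift of that entry changes $\mathbb E\log|\mathrm{disc}|$ by $O(n\log n)$. Replacing $T_n$ by $C_n$ therefore changes $\mathbb EZ_n$ by $o(1)$.

By unitary invariance, we may next replace $C_n$ by $\mathrm{diag}(\alpha_j)$. By subharmonicity, deleting the off-diagonal noise can only decrease the expectation. We arrive at
$$\mathbb EZ_n\ge\frac1{n^2}\sum_{i\ne j}\log\max(|\alpha_i-\alpha_j|,v/C)-o(1).\tag{6.1}$$

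After replacing $\zeta$ by $1/\zeta$ if necessary, $\zeta^d(a(\zeta)-x)$ is a polynomial of degree at most $2d$ whose leading coefficient does not depend on $x$. If $|\zeta|=1$ and $|a(\zeta)-x|\le r\le1$, then $\zeta$ lies within $Cr^{1/(2d)}$ of one of its roots. Thus, uniformly in $x$,
$$\#\{j:|\alpha_j-x|\le r\}\le C(1+nr^{1/(2d)}),\qquad\beta(\{y:|y-x|\le r\})\le Cr^{1/(2d)}.$$
The second bound shows that $U^\beta$ is finite and continuous. By the first, raising the cutoff in (6.1) from $v/C$ to $r$ changes the right side by $O(r^{1/(2d)}+n^{-1}\log n)$. Letting $n\to\infty$, and then $r\to0$, gives $\liminf\mathbb EZ_n\ge\Sigma(\beta)$.

Finally, weak convergence and truncation of the logarithm show that $(Z_n-\Sigma(\beta))^+\to0$ in probability. This also holds in $L^1$, because $Z_n\le\log(2\|A_n\|)$. Together with the lower bound on the mean, we get $Z_n\to\Sigma(\beta)$ in $L^1$. ∎

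### 6.2. Proof of Theorem 1.3(ii)

Theorem 1.1 does not apply here. Instead, we show that the first order term of $p_b(z)$ in the noise is not exponentially small.

Write $T=T_n$, $p=p_b$ and $\|q\|_\Gamma=\max_\Gamma|q|$. Let $\mathfrak c$ be the capacity of $\Gamma$, and let $\hat\Gamma$ be the union of $\Gamma$ and the bounded components of its complement. All estimates below hold with probability tending to one, and the terms $o(k)$ are deterministic.

*Step 1: comparison of norms.* For all polynomials $q,q_1,q_2$ of degree at most $k$, we claim that
$$\|q(T)b\|\le e^{o(k)}\|q\|_\Gamma,\qquad\|q_1(T)^*q_2(T)b\|\ge\|q_1q_2\|_\Gamma.\tag{6.2}$$

The Toeplitz operator $T_\infty$ on $\ell^2(\mathbb N)$ has its spectrum in $\hat\Gamma$ [BG, Chapter 1]. Apply Cauchy's formula on the level curve of height $\varepsilon$ of the Green function of $\mathbb C\setminus\hat\Gamma$. The Bernstein–Walsh inequality gives $\|q(T_\infty)\|\le C_\varepsilon e^{\varepsilon k}\|q\|_\Gamma$. Since $kd=o(n)$, a row of $q(T)$ is affected by at most one end of the index range. Reversing the indices transposes $T$, so every entry of $q(T)$ is an entry of $q(T_\infty)$. As $\|b\|\le n=e^{o(k)}$, the first bound follows.

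For the second, let $I=\{i:2kd<i\le n-2kd\}$, and write $\overline{q_1(a(\zeta))}\,q_2(a(\zeta))=\sum_{|l|\le2kd}\phi_l\zeta^l$ on the circle. For $i\in I$,
$$(q_1(T)^*q_2(T)b)_i=\sum_l\phi_lb_{i+l}.$$
The matrix $\big(\frac1{\#I}\sum_{i\in I}\bar b_{i+l}b_{i+l'}\big)_{l,l'}$ has mean the identity, and its entries have variance $1/\#I$. Since $k^2=o(n)$, it converges to the identity in Hilbert–Schmidt distance. Therefore
$$\|q_1(T)^*q_2(T)b\|^2\ge\frac{\#I}2\sum_l|\phi_l|^2\ge\Big(\sum_l|\phi_l|\Big)^2,$$
which proves (6.2).

The least sup norm on $\Gamma$ of a monic polynomial of degree $k$ is $e^{o(k)}\mathfrak c^k$ [Ra, Chapter 5]. By (6.2) and the extremal property of $p$,
$$\|p\|_\Gamma\le e^{o(k)}\mathfrak c^k.\tag{6.3}$$

*Step 2: the first order term.* Fix a point $z$ in a component $O$ of the interior of $\hat\Gamma$. Set $\langle q_1,q_2\rangle=(q_2(T)b)^*q_1(T)b$. Let $R$ be the polynomial of degree less than $k$ such that $\langle q,R\rangle=q(z)$ whenever $\deg q<k$.

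Differentiate the relations $\langle p,q\rangle=0$, $\deg q<k$, along $b+\tau y$ at $\tau=0$, with $\tau$ real. Taking $q=R$ afterwards gives
$$\dot p(z)=-b^*R(T)^*p(T)y-y^*R(T)^*p(T)b.\tag{6.4}$$

By (2.1), $p(z)$ is a ratio of polynomials of degree at most $2k$ in the $2n$ real coordinates of $b$. Conditionally on the others, each coordinate stays at distance at least $n^{-3}$ from the corresponding zeros and poles, except with probability $O(kn^{-3})$. Hence all partial derivatives of $p(z)$ are bounded by $4kn^3|p(z)|$. This is trivially true if the numerator vanishes identically. Using (6.4) with $y=e_j$ and $y=\mathrm ie_j$, and then (6.2), we obtain
$$n^5|p(z)|\ge\|R(T)^*p(T)b\|\ge\|Rp\|_\Gamma.\tag{6.5}$$

*Step 3: this term is not small.* By (6.2) and the maximum principle, $|q(z)|\le\|q\|_\Gamma\le\langle q,q\rangle^{1/2}$. Hence $\|R\|_\Gamma\le\langle R,R\rangle^{1/2}\le1$. Testing against $q=1$ gives
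$$R(z)=\langle R,R\rangle\ge\|b\|^{-2}\ge e^{-o(k)}.$$
By subharmonicity, $\frac1k\log|R|\to0$ in measure for the harmonic measure of $O$ at $z$.

Similarly, Frostman's theorem gives $\int\log|p|\,d\mu_\Gamma\ge k\log\mathfrak c$. With (6.3), this shows that $\frac1k\log|p|\to\log\mathfrak c$ in $\mu_\Gamma$-measure.

The set $\Gamma$ is semialgebraic, and so is a finite disjoint union of points and analytic arcs. Thus $\partial O$ contains an analytic arc with $O$ on one side and $\mathbb C\setminus\hat\Gamma$ on the other. Both measures have a positive density on this arc. It follows that $\|Rp\|_\Gamma\ge e^{-o(k)}\mathfrak c^k$. By (6.5),
$$|p(z)|\ge e^{-o(k)}\mathfrak c^k.\tag{6.6}$$

*Step 4: conclusion.* We finish with the classical argument of [BSS, MS]. Choose one point $z$ in each of the finitely many components $O$. Let $\mu$ be a limit point of $\frac1k\sum_j\delta_{\theta_j}$ along outcomes satisfying (6.3) and (6.6).

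By (6.3) and the Bernstein–Walsh inequality, $U^\mu-U^{\mu_\Gamma}\le0$. This difference is subharmonic off $\partial\hat\Gamma$. It vanishes at infinity and, by (6.6) and truncation of the logarithm, at each chosen point. By the maximum principle it vanishes off $\partial\hat\Gamma$, a set of zero area. Hence $\mu=\mu_\Gamma$. ∎

## 7. Appendix: small values of analytic functions

The following is a standard form of Cartan's estimate.

**Lemma 7.1.** *Let $B>0$ and let $\Phi$ be holomorphic near the closed unit disc, with $|\Phi|\le e^B$ on the disc and $|\Phi(\frac12)|\ge e^{-B}$. There is a numerical constant $C$ such that, for $0<\alpha\le\frac12$,*
$$\mathrm{Leb}\{\tau\in[-\tfrac12,\tfrac12]:\ |\Phi(\mathrm i\tau)|<\alpha^{CB}\}\le\alpha .$$

*Proof.* Let $w_1,\dots,w_J$ be the zeros of $\Phi$ in $|s|<\frac34$, and write
$$\Phi(s)=\Phi_0(s)\prod_{j=1}^J\frac{s-w_j}{1-\bar w_js}.$$
The maximum principle gives $|\Phi_0|\le e^B$. Each factor in the product has modulus at most $\frac{10}{11}$ at $s=\frac12$, so $J\le CB$. Harnack's inequality for $B-\log|\Phi_0|$ on $|s|<\frac34$ gives $|\Phi_0|\ge e^{-CB}$ on $|s|\le\frac12$.

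By Pólya's inequality, a monic polynomial of degree $J$ has modulus less than $(\alpha/4)^J$ on a subset of length at most $\alpha$ of any line. Apply this to $\prod_j(s-w_j)$ on the imaginary axis. Outside the exceptional set, $|\Phi(\mathrm i\tau)|\ge e^{-CB}(\alpha/8)^J$, which proves the lemma. ∎
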